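# A one-sum proof of the transversal $T$ theorem for stabilizer codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rengaswamy, Calderbank, Newman and Pfister described the stabilizer codes preserved by $T^{\otimes n}$ in terms of self-dual binary codes formed by signed $Z$-stabilizers. We give a short, self-contained proof of their theorem, for all stabilizer codes and all choices of signs. Both directions are read off from one sum, split into the cosets of a subspace. The proof also shows that their sufficient condition is necessary.

## 1. The theorem

For $z\in\mathbb F_2^n$, let $|z|$ be the Hamming weight, and put $X^z=\bigotimes_j X^{z_j}$ and $Z^z=\bigotimes_j Z^{z_j}$. A *Pauli operator* is an operator $i^kX^aZ^b$, and $a$ is its *$X$-part*. A *stabilizer group* $S$ is a commutative group of Hermitian Pauli operators that does not contain $-I$. Its *code space* is
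$$V=\{\psi: s\psi=\psi\text{ for all }s\in S\}.$$
Throughout, $T=\operatorname{diag}(1,e^{i\pi/4})$ and $U=T^{\otimes n}$.

For $a\in\mathbb F_2^n$, define
$$W_a=\{z\in\mathbb F_2^n:\operatorname{supp}z\subseteq\operatorname{supp}a\},\qquad C_a=\{z\in W_a: Z^z\in S\text{ or }-Z^z\in S\}.$$
The dual $A^\perp$ of a subspace $A\subseteq W_a$ is always taken inside $W_a\cong\mathbb F_2^{|a|}$, with respect to the dot product. Thus $|A|\,|A^\perp|=2^{|a|}$. We call $A$ *self-dual* if $A=A^\perp$.

The following is the main theorem of [1]. There $C_a$ is written $Z_j$, and $Z^z$ is written $E(0,z)$.

**Theorem A** (Rengaswamy–Calderbank–Newman–Pfister [1, Theorem 2]). *Suppose $UV=V$, and let $a$ be the $X$-part of an element of $S$. Then:*

1. *$|a|$ is even.*
2. *$C_a^\perp\subseteq C_a$. Equivalently, $C_a$ contains a self-dual code $A_a$.*
3. *$i^{|z|}Z^z\in S$ for every $z\in C_a^\perp$.*

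*Conversely, suppose that for every such $a$, conditions 1 and 2 hold and $i^{|z|}Z^z\in S$ for every $z\in A_a$. Then $UV=V$.*

The converse assumes the sign condition on all of $A_a$, whereas the forward direction supplies it only on $C_a^\perp$. We prove a stronger statement in which the two directions match. Put
$$Q_z=i^{|z|}Z^z=\prod_{j\in\operatorname{supp}z}(iZ_j),$$
where $Z_j$ is $Z$ acting on qubit $j$. Call a subspace $A\subseteq W_a$ **admissible** if $Q_z\in S$ for every $z\in A$.

**Theorem B.** *$UV=V$ if and only if, for the $X$-part $a$ of each element of $S$, the space $W_a$ has an admissible self-dual subspace.*

## 2. Previous proofs, and what is new

**The original proof.** Theorem A is proved in [2]; see also [3, §7.7.1]. That proof expands the conjugated code projector in the Pauli basis. It determines when each stabilizer reappears with the right multiplicity and sign, and when all other terms cancel. It also uses an auxiliary lemma on even-weight codes.

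For general $Z$-rotations, [2] expresses these requirements as two families of trigonometric identities. Hu, Liang, Rengaswamy and Calderbank [4] related the first family to divisibility of weights through the MacWilliams identities. Hu, Liang and Calderbank [5] showed, for CSS codes, that the first family implies the second.

**Later approaches.** For CSS codes there is a simpler criterion of a different form. A diagonal gate preserves the code exactly when its entries are constant on each coset supporting a logical basis state [6]. For $T^{\otimes n}$ this is a congruence on weights modulo 8 [5]. Reddy and Kashyap [7] and Camps-Moreno et al. [8] give direct proofs of that congruence. Webster, Quintavalle and Bartlett [9, Proposition C.1] reduce the study of diagonal gates on general stabilizer codes to the CSS case.

For CSS codes, conditions 1 and 2 are equivalent to a Schur-product condition [10, Theorem 2.3]. That condition ignores signs, and it does not guarantee that suitable signs exist [7].

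The shortest route to the whole of Theorem A that I can assemble from these results has five stages:

1. Reduce to a signed CSS code.
2. Use the coset basis of that code to obtain the weight congruence.
3. Polarize the congruence, and use the duality between puncturing and shortening, to obtain dual containment and the signs.
4. Extend $C_a^\perp$ to a self-dual code.
5. For the converse, use a character sum to show that weights in the shadow of a self-dual code of length $m$ are congruent to $m/2$ modulo 4 (Conway and Sloane [11]).

**What is new.** The proof below uses one character sum, of the same kind as in stage 5, and obtains *both* directions from it. Stages 1–4 are not needed.

The new step is to begin with a maximal admissible subspace instead of with $C_a^\perp$. By maximality, every nontrivial coset contributes a nonpositive real part to the sum, and this forces the subspace to be self-dual. Evenness, dual containment and the sign rule then follow at once. We also obtain the necessity statement of Theorem B, which is not asserted in [1] and, to my knowledge, has not been stated elsewhere.

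Two ingredients are not new. Setting the sum (2) below equal to 1 gives the $T$ case of the first trigonometric identity of [2]. Cancellation over the cosets of an isotropic subspace is a standard device for Gauss sums of quadratic forms; see [12, 13] for the $\mathbb Z_4$-valued forms relevant here. The proof uses no result from any of these papers.

## 3. Proof of Theorem B

The projector onto $V$ is the group average $|S|^{-1}\sum_{s\in S}s$. Non-scalar Pauli operators are traceless, so normalizing this projector to have trace 1 gives
$$\rho=2^{-n}\sum_{s\in S}s.$$
Write $\langle M\rangle=\operatorname{tr}(\rho M)$. This is the average of $\psi^\dagger M\psi$ over an orthonormal basis of $V$. We use three standard facts.

* **(F1)** If $s\in S$, then $\langle Ms\rangle=\langle M\rangle$, and in particular $\langle s\rangle=1$. This holds because $s\psi=\psi$ on $V$.
* **(F2)** If $P$ is a Pauli operator not in $S$, then $\operatorname{Re}\langle P\rangle\le0$. Indeed, for each $s\in S$ the product $sP$ is a Pauli operator other than $I$, so $2^{-n}\operatorname{tr}(sP)\in\{0,-1,i,-i\}$.
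* **(F3)** A unitary $M$ fixes every vector of $V$ if and only if $\langle M\rangle=1$. Indeed, the average of $\|M\psi-\psi\|^2$ over the basis is $2-2\operatorname{Re}\langle M\rangle$.

Now $UV=V$ holds if and only if $gU\psi=U\psi$ for all $g\in S$ and $\psi\in V$. By (F3),
$$UV=V\iff\langle U^\dagger gU\rangle=1\ \text{ for every }g\in S.\tag{1}$$
Fix $g\in S$ with $X$-part $a$, and let $m=|a|$. We show that $\langle U^\dagger gU\rangle=1$ if and only if $W_a$ has an admissible self-dual subspace.

**The sum.** We have $T^\dagger ZT=Z$ and $T^\dagger XT=\frac{I+iZ}{\sqrt2}X$. Therefore
$$U^\dagger gU=\Big(\prod_{j\in\operatorname{supp}a}\frac{I+iZ_j}{\sqrt2}\Big)\,g.$$
Expanding the product and applying (F1) gives
$$\langle U^\dagger gU\rangle=2^{-m/2}\sum_{x\in W_a}\langle Q_x\rangle.\tag{2}$$

**Splitting into cosets.** The operators $iZ_j$ commute and square to $-I$, so
$$Q_{x+z}=(-1)^{x\cdot z}Q_xQ_z.\tag{3}$$
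Let $A\subseteq W_a$ be admissible. By (3) and (F1),
$$\langle Q_{x+z}\rangle=(-1)^{x\cdot z}\langle Q_x\rangle\qquad(x\in W_a,\ z\in A).$$
For $x\in A$ this reads $1=(-1)^{x\cdot z}$, so $A\subseteq A^\perp$.

For general $x$, sum over $z\in A$. The coset $x+A$ contributes $|A|\langle Q_x\rangle$ to the sum in (2) if $x\in A^\perp$. Otherwise half of the signs are negative and it contributes $0$. Hence
$$\boxed{\ \langle U^\dagger gU\rangle=\frac{|A|}{2^{m/2}}\Big(1+\sum_{x\in R}\langle Q_x\rangle\Big),\ }\tag{4}$$
where $R$ is a set of representatives for the cosets of $A$ in $A^\perp$ other than $A$ itself.

**Sufficiency.** If $A$ is admissible and self-dual, then $R$ is empty and $|A|=2^{m/2}$. So (4) equals 1.

**Necessity.** Suppose $\langle U^\dagger gU\rangle=1$. Since $\{0\}$ is admissible, we may choose a maximal admissible subspace $A\subseteq W_a$.

If some $x\in R$ had $Q_x\in S$, then (3) would give $Q_{x+z}=Q_xQ_z\in S$ for all $z\in A$. The subspace $A\cup(x+A)$ would then be admissible, contradicting maximality. So (F2) applies to $Q_x$ for every $x\in R$, and (4) gives
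$$\operatorname{Re}\langle U^\dagger gU\rangle\le\frac{|A|}{2^{m/2}}.\tag{5}$$
Thus $|A|\ge2^{m/2}$. Since $A\subseteq A^\perp$ and $|A|\,|A^\perp|=2^m$, we conclude that $A=A^\perp$. ∎

## 4. Proof of Theorem A

The hypothesis of the converse says that each $A_a$ is admissible and self-dual. So $UV=V$ by Theorem B.

Now suppose $UV=V$, and let $A\subseteq W_a$ be an admissible self-dual subspace given by Theorem B. Then $|a|=2\dim A$, which is condition 1. For $z\in A$, the operator $Q_z\in S$ is Hermitian and so equals $\pm Z^z$. Hence $A\subseteq C_a$, and
$$C_a^\perp\subseteq A^\perp=A\subseteq C_a.\tag{6}$$
This gives both forms of condition 2. It also gives condition 3, because $A$ is admissible. ∎

*Remark.* We obtained both forms of condition 2 directly, so the proof never passes from one to the other. For completeness, they are equivalent for any binary code $C$ of even length $m$. One implication is the chain (6). For the other, suppose $C^\perp\subseteq C$, and take a maximal self-orthogonal code $A\supseteq C^\perp$. Then $A\subseteq A^\perp\subseteq C$. If $A\ne A^\perp$, then $\dim(A^\perp/A)=m-2\dim A\ge2$, so $A^\perp\setminus A$ contains an even-weight vector. Adjoining that vector to $A$ contradicts maximality.

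## 5. Complements

None of the following is needed for the proofs above.

**Conditions 1–3 alone are not sufficient.** Take $n=4$ and
$$S=\langle X_1X_2X_3X_4,\ Z_1Z_2,\ Z_2Z_3,\ Z_3Z_4\rangle.$$
The only nonzero $X$-part is $a=1111$. Here $C_a$ is the even-weight code, $C_a^\perp=\{0000,1111\}$, and $Q_{1111}=Z_1Z_2Z_3Z_4\in S$. So conditions 1–3 hold. However, $V$ is spanned by $|0000\rangle+|1111\rangle$, which $U$ sends to $|0000\rangle-|1111\rangle$.

Theorem B detects the failure: every $z$ of weight 2 has $Q_z=-Z^z\notin S$, so no admissible subspace has dimension 2. The necessary condition in Theorem B is therefore strictly stronger than conditions 1–3.

**Generators suffice, and any maximal choice works.** In (1) it is enough to let $g$ range over a generating set of $S$. The rest of the proof treats each $g$ separately, so the condition of Theorem B need only be checked on generators. Moreover, the necessity argument applies to every maximal admissible subspace. When $UV=V$, enlarging $\{0\}$ greedily therefore always ends in an admissible self-dual code.

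**Patterns of $T$ and $T^\dagger$.** Let $U=\bigotimes_jT^{t_j}$ with $t_j\in\{0,1,-1\}$. For $t=\pm1$ we have $T^{-t}XT^{t}=\frac{I+itZ}{\sqrt2}X$. Redefine $W_a$ as the space of vectors supported on $\{j:a_j=1,\ t_j\ne0\}$, let $m=\dim W_a$, and put
$$Q_z=\prod_{j\in\operatorname{supp}z}(it_jZ_j).$$
Equations (1)–(3) hold unchanged. Hence Theorem B holds for this $U$, with the same proof.
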